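\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, mathtools}
\usepackage[breaklinks]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\m}[1]{\mathbb{#1}}
\newcommand{\var}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Cent}{C}
\DeclareMathOperator{\gcube}{gCube}
\DeclareMathOperator{\src}{src}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Supernilpotence and Interpretability Types]{Only Taylor Identities Make
Supernilpotent Congruences Nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

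\begin{abstract}
Moore and Moorhead constructed supernilpotent algebras that are not solvable,
and asked whether supernilpotence fails to imply nilpotence in every
non-Taylor interpretability type. We show that the answer is yes for
congruences and no for algebras. In each non-Taylor type, the congruence
lattice of an arbitrary algebra occurs, with all of its higher commutators, as
a lower interval of a congruence lattice. In particular, for every $n\geq 2$
the type has a minimal congruence that equals its own $n$-ary commutator and is
$(n)$-step supernilpotent. On the other hand, an $(n)$-step supernilpotent
algebra having a binary polynomial with a unit element is $(n)$-step nilpotent.
The type of an idempotent or locally finite variety has a supernilpotent algebra
that is not nilpotent exactly when the variety has a nontrivial strongly abelian
member.
\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}
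This paper concerns two conditions from commutator theory, nilpotence and
supernilpotence. The second implies the first in all of the classical settings,
but not in general. We determine exactly which systems of identities force the
implication for congruences, and we show that a strictly larger family of
systems forces it for algebras.

The commutator of two congruences was introduced for Mal'cev varieties by Smith
\cite{smith}. Its theory is developed for congruence modular varieties in Freese
and McKenzie \cite{fm}, and for wider classes in Kearnes and Kiss \cite{kk}.
Nilpotence is defined by nesting this binary operation. Supernilpotence is
defined by the vanishing of one of the commutators of higher arity due to Bulatov
\cite{bulatov}. In \cite{am}, Aichinger and Mudrinski prove that supernilpotence
implies nilpotence for Mal'cev algebras. Kearnes and Szendrei \cite{ks} prove
this for finite algebras, and Moorhead \cite{moorhead} proves it for the
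congruences of any algebra in a Taylor variety. More recently, Mayr \cite{mayr}
shows that $(2)$-step supernilpotent monoids are nilpotent, and
{\DJ}ur{\dj}ev and Mudrinski \cite{dm} prove the implication for algebras with
an element that absorbs every basic operation.

The first counterexamples are due to Moore and Moorhead. For each $n\geq 2$ they
construct in \cite{mm} an $(n)$-step supernilpotent algebra in which no nested
commutator of $1$ built from operations of arity at most $n$ vanishes. In
\cite{weinell}, Weinell strengthens this by constructing a simple algebra, of
infinite signature, such that
\begin{equation} \label{eqn:gap}
  \underbrace{[1,\dots,1]}_{n\text{-ary}}=1
  \qquad\text{and}\qquad
  \underbrace{[1,\dots,1]}_{(n+1)\text{-ary}}=0.
\end{equation}
These examples do not tell us which identities are compatible with such
behavior. The concluding question of \cite{mm} asks whether every
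interpretability type that is not Taylor contains a variety with a
supernilpotent algebra that is not nilpotent. We prove the following.
\begin{enumerate}
  \item For congruences the answer is yes. In every non-Taylor type, and for
  every $n\geq 2$, there is a subdirectly irreducible algebra whose monolith
  satisfies \eqref{eqn:gap} in place of $1$. Indeed, the congruence lattice and
  higher commutators of \emph{any} algebra can be reproduced below a congruence
  in \emph{any} non-Taylor type (Theorem \ref{thm:congruences}). By Moorhead's
  theorem the hypothesis cannot be weakened.

  \item For algebras the answer is no, and the type of the variety of monoids is
  a counterexample. Any $(n)$-step supernilpotent algebra having a binary
  polynomial with a unit element is $(n)$-step nilpotent, whatever its other
  operations are (Theorem \ref{thm:unit}).

  \item If a variety has a nontrivial strongly abelian member, then its type has
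  simple algebras satisfying \eqref{eqn:gap}. If an idempotent or locally finite
  variety has no such member, then all supernilpotent algebras in its type are
  nilpotent (Theorem \ref{thm:algebras}).
\end{enumerate}
We do not know whether the dichotomy in (3) holds for all varieties.

Section \ref{sec:defs} contains the definitions. In Section \ref{sec:Bn} we give
a short construction of a simple algebra of finite signature satisfying
\eqref{eqn:gap}. Section \ref{sec:frames} develops a method for moving an algebra
into a prescribed type and proves (1). We prove (3) in Section \ref{sec:strong}
and (2) in Section \ref{sec:unit}.

\section{Definitions} \label{sec:defs}
\subsection{Notation}
We mostly follow the notation of \cite{mm}, and refer to \cite{bs} for basic
universal algebra. A number $n\in\omega$ is identified with $\{0,\dots,n-1\}$.
Algebras are nonempty, and constant symbols are treated as constant unary
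operations. A \textbf{polynomial} is obtained from a term operation by fixing
some of its arguments.

The \textbf{interpretability type} $[\var]$ of a variety $\var$ is the class of
varieties that interpret in $\var$ and in which $\var$ interprets \cite{gt}. We
say that an algebra \textbf{lies in} $[\var]$ if it belongs to one of these
varieties. Such an algebra has a term reduct in $\var$. Conversely, every
expansion of a member of $\var$ lies in $[\var]$: new symbols that are subject to
no identities can be interpreted as projections, so adding them does not change
the type.

A \textbf{Taylor term} is an idempotent term $t$ that satisfies, for each of its
arguments $i$, an identity $t(\bar x)\approx t(\bar y)$ where $\bar x,\bar y$ are
tuples over $\{x,y\}$ with $x_i\neq y_i$. A variety is \textbf{Taylor} if it has
such a term. Taylor \cite{taylor} proves that $\var$ is not Taylor if and only if
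there is a clone homomorphism from its idempotent terms to the projections of a
two-element set. Ol\v{s}\'ak \cite{olsak} proves that the Taylor types form a
principal filter, and the question in \cite{mm} is phrased in terms of this
filter.

\subsection{The Higher Commutator}
An \textbf{$(n)$-dimensional cube} over $A$ is a function $h:2^n\to A$. We write
its vertices as $(\epsilon,\eta)$ with $\epsilon\in 2^{n-1}$ and $\eta\in 2$, and
we write $\one$ for a tuple of ones. The pair
$\langle h(\epsilon,0),h(\epsilon,1)\rangle$ is a \textbf{support line} if
$\epsilon\neq\one$, and is the \textbf{pivot line} if $\epsilon=\one$. The cube
$\gcube^n_i(x,y)$ has value $x$ where coordinate $i$ is $0$ and value $y$
elsewhere.

For $\theta_0,\dots,\theta_{n-1}\in\Con(\A)$, let
$\M(\theta_0,\dots,\theta_{n-1})$ be the subalgebra of $\A^{2^n}$ generated by
all $\gcube^n_i(x,y)$ with $i\in n$ and $\langle x,y\rangle\in\theta_i$. We call
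these cubes \textbf{generators}. When every $\theta_i$ is $1$ we write
$\M_n(\A)$. If each argument of a cube in $\M_n(\A)$ is replaced by $0$, $1$,
$\epsilon_j$, or $1-\epsilon_j$ for some $j\in k$, then the resulting function of
$\epsilon\in 2^k$ is in $\M_k(\A)$, because this is so for the generators. We use
this without comment.

\begin{defn}
The condition $\Cent(\theta_0,\dots,\theta_{n-1};\delta)$ says that every cube in
$\M(\theta_0,\dots,\theta_{n-1})$ with all support lines in $\delta$ has its
pivot line in $\delta$. The \textbf{commutator} $[\theta_0,\dots,\theta_{n-1}]$
is the least congruence $\delta$ for which this holds. We abbreviate the $n$-ary
commutator $[\alpha,\dots,\alpha]$ to $\gamma_n(\alpha)$.
\end{defn}

The commutator is monotone and lies below each of its arguments, and
$\gamma_{n+1}(\alpha)\leq\gamma_n(\alpha)$.

\subsection{Nilpotence and Supernilpotence}
Set $(\alpha]_0=\alpha$ and $(\alpha]_{n+1}=[\alpha,(\alpha]_n]$. The congruence
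$\alpha$ is \textbf{$(n)$-step (left) nilpotent} if $(\alpha]_n=0$. Exchanging
the two arguments of the commutator defines \textbf{right nilpotence}. The
congruence is \textbf{$(n)$-step supernilpotent} if $\gamma_{n+1}(\alpha)=0$. An
algebra has one of these properties when its congruence $1$ does. The $(n)$-step
supernilpotent algebras are closed under subalgebras, products, and term reducts.

Suppose that $\gamma_n(\alpha)=\alpha\neq 0$ with $n\geq 2$. Then every nested
commutator of $\alpha$ built from operations of arity at most $n$ equals
$\alpha$. Thus $\alpha$ is not nilpotent, and in the language of \cite{mm} it is
not solvable in dimension $n$.

\begin{thm}[Moorhead \cite{moorhead}] \label{thm:moorhead}
Every supernilpotent congruence of an algebra with a Taylor term is nilpotent.
\end{thm}

We end this section with an elementary consequence of supernilpotence. A
\textbf{fork} from $\langle a,b\rangle$ to $\langle a',b'\rangle$ consists of a
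polynomial $p(x,\bar y)$ and tuples $\bar c,\bar d$ such that
\[
  p(a,\bar c)=p(b,\bar c)
  \qquad\text{and}\qquad
  a'=p(a,\bar d)\neq p(b,\bar d)=b'.
\]

\begin{lem} \label{lem:forks}
An $(n)$-step supernilpotent algebra has no pairs
$\langle a_0,b_0\rangle,\dots,\langle a_n,b_n\rangle$ with a fork from each pair
to the next.
\end{lem}
\begin{proof}
Let the forks be $p_j,\bar c_j,\bar d_j$ for $j\in n$. Evaluate
\[
  p_{n-1}(\cdots p_1(p_0(x,\bar y_0),\bar y_1)\cdots,\bar y_{n-1})
\]
with $\bar y_j=\bar c_j$ if $\epsilon_j=0$ and $\bar y_j=\bar d_j$ if
$\epsilon_j=1$, and with $x=a_0$ or $x=b_0$ according to $\eta$. This gives a
cube in $\M_{n+1}(\A)$. If $\epsilon\neq\one$, then the two computations merge at
the least $j$ with $\epsilon_j=0$. So the support lines are constant, while the
pivot line $\langle a_n,b_n\rangle$ is not.
\end{proof}

\section{The Algebra $\B_n$} \label{sec:Bn}
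The construction in this section is a variation on Weinell's \cite{weinell}, with
only five basic operations. An operation that is injective except on the support
lines of special cubes already appears in \cite{mm}, and the use of unary
injections to obtain simplicity is due to Weinell.

Fix $n\geq 2$, and let $B_n$ be the disjoint union of $\{r_i:i\in\omega\}$ and
$Z=\{z_j:j\in\m Z\}$. Put
\[
  K=\{r_0,r_1\}^{n-1}\setminus\{(r_1,\dots,r_1)\}.
\]
The algebra $\B_n$ has the following basic operations.
\begin{enumerate}
  \item An operation $t:(B_n)^n\to Z$ that satisfies
  $t(\bar a,r_0)=t(\bar a,r_1)$ for each $\bar a\in K$ and makes no other
  identifications.
  \item Three unary operations $f_\pi$, given by $f_\pi(r_i)=r_{i+1}$ and
  $f_\pi(z_j)=z_{\pi(j)}$, where $\pi$ is $j\mapsto j+1$, or $j\mapsto j-1$, or
  the transposition $(0\ 1)$.
  \item A unary injection $g$ with $g(z_0)=r_0$ and
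  $g(B_n\setminus\{z_0\})\subseteq Z$.
\end{enumerate}

\subsection{$\B_n$ is Simple and Not Solvable}
\begin{lem} \label{lem:simple}
The algebra $\B_n$ is simple and satisfies $\gamma_n(1)=1$.
\end{lem}
\begin{proof}
Suppose that a congruence relates $a\neq b$. It then relates the distinct
elements $t(a,\dots,a)$ and $t(b,\dots,b)$ of $Z$. The composites of the $f_\pi$
act on $Z$ as a group containing every transposition, so $Z$ lies in one class.
Applying $g$ to $\langle z_0,z_1\rangle$ puts $r_0$ in this class, and repeated
application of any $f_\pi$ does the same for every $r_i$. So $\B_n$ is simple.

The cube $t\big(\gcube^n_0(r_0,r_1),\dots,\gcube^n_{n-1}(r_0,r_1)\big)$ has
constant support lines and a nonconstant pivot line. Hence $\gamma_n(1)\neq 0$.
\end{proof}

\subsection{$\B_n$ is Supernilpotent}
No basic operation has both $r_0$ and $r_1$ in its range. Consequently,
\begin{equation} \label{eqn:rigid}
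  \text{a cube in $\M_k(\B_n)$ taking both values $r_0$ and $r_1$ is a
  generator.}
\end{equation}
The next two proofs are inductions on the length of a term that produces a cube
from the generators. In both of them the statement is clear for generators and is
preserved by the unary operations, which are injective. We therefore treat only
the case $h=t(c_0,\dots,c_{n-1})$.

\begin{lem} \label{lem:corner}
If $h\in\M_n(\B_n)$ is constant on $2^n\setminus\{\one\}$, then $h$ is constant.
\end{lem}
\begin{proof}
The value of $t$ determines its first $n-1$ arguments, so $c_0,\dots,c_{n-2}$ are
constant by the inductive hypothesis. Let $\bar a$ be the tuple of their values.
If $c_{n-1}$ is constant on $2^n\setminus\{\one\}$, then it too is constant.
Otherwise $\bar a\in K$ and $c_{n-1}$ takes both values $r_0$ and $r_1$. By
\eqref{eqn:rigid} it takes no other value. In either case $h$ is constant.
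\end{proof}

\begin{thm} \label{thm:Bn}
The algebra $\B_n$ is simple and satisfies $\gamma_n(1)=1$ and
$\gamma_{n+1}(1)=0$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:simple}, it remains to show that a cube $h\in\M_{n+1}(\B_n)$
with constant support lines has a constant pivot line. Let
$h=t(c_0,\dots,c_{n-1})$. The cubes $c_0,\dots,c_{n-2}$ have constant support
lines, so by the inductive hypothesis they do not depend on $\eta$. If $c_{n-1}$
has constant support lines then the same applies to it, and we are done.

Otherwise some support line of $c_{n-1}$ has entries $r_0$ and $r_1$. By
\eqref{eqn:rigid}, $c_{n-1}$ is a nonconstant generator depending only on $\eta$.
Since the support lines of $h$ are constant, it follows that
$c_i(\epsilon,0)\in\{r_0,r_1\}$ for all $i\in n-1$ and $\epsilon\neq\one$. Each
such $c_i$ is a generator: use \eqref{eqn:rigid} if both values occur, and Lemma
\ref{lem:corner} if only one does. These $n-1$ generators depend on at most $n-1$
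of the $n$ coordinates of $\epsilon$. So $h$ is independent of some $\epsilon_j$,
and its pivot line equals one of its support lines.
\end{proof}

\section{Congruences in Non-Taylor Types} \label{sec:frames}
We would like to put the operations of a variety $\var$ on the set $B_n$ without
disturbing commutators. We will instead put them on a disjoint union of powers of
$B_n$, where they do nothing but copy coordinates.

\subsection{Frames}
\begin{defn} \label{def:frame}
A \textbf{frame} for $\var$ consists of an algebra $\m F\in\var$, sets $H_u$ for
$u\in F$ which are not all empty, and a \textbf{source} $\src(f,\bar u,\xi)$ for
every $k$-ary term $f$, tuple $\bar u\in F^k$, and $\xi\in H_{f(\bar u)}$. The
source is either the symbol $\bot$ or a pair $(i,\xi')$ with $i\in k$ and
$\xi'\in H_{u_i}$. We require the following.
\begin{enumerate}
  \item Terms that are equal in $\var$ have the same sources.
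  \item $\src(x_i,\bar u,\xi)=(i,\xi)$.
  \item Let $f=g(f_0,\dots,f_{r-1})$ and $v_j=f_j(\bar u)$. If
  $\src(g,\bar v,\xi)=\bot$, then $\src(f,\bar u,\xi)=\bot$. If
  $\src(g,\bar v,\xi)=(j,\xi')$, then
  $\src(f,\bar u,\xi)=\src(f_j,\bar u,\xi')$.
\end{enumerate}
The frame is \textbf{flat} if $|F|=1$.
\end{defn}

Given a frame and a set $B$ with a chosen element $o$, define the
\textbf{fibers}
\[
  A_u=\{(u,a): a\in B^{H_u}\text{ has finite range}\}
  \qquad (u\in F),
\]
and let $A$ be their union. Let a term $f$ act on $A$ by
\[
  f\big((u_0,a_0),\dots,(u_{k-1},a_{k-1})\big)=(f(\bar u),a),
  \qquad
  a(\xi)=\begin{cases}
    a_i(\xi') & \text{if }\src(f,\bar u,\xi)=(i,\xi'),\\
    o & \text{if }\src(f,\bar u,\xi)=\bot.
  \end{cases}
\]
Conditions (2) and (3) say that this action respects variables and composition.
By (1) it makes $A$ an algebra in $\var$.

The next lemma is a variant of the matrix power construction. Mayr and Szendrei
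\cite{ms} transfer commutators in the opposite direction, from a congruence to an
algebra.

\begin{lem} \label{lem:transfer}
Suppose that $\var$ has a frame, and let $\B$ be an algebra of any signature.
There are an expansion $\A$ of a member of $\var$, a congruence
$\alpha\in\Con(\A)$, and a lattice isomorphism $\theta\mapsto\theta^*$ from
$\Con(\B)$ onto the interval below $\alpha$ such that
\[
  [\theta_0,\dots,\theta_{k-1}]^*=[\theta_0^*,\dots,\theta_{k-1}^*]
\]
for all $k\geq 2$ and $\theta_i\in\Con(\B)$. Every congruence of $\A$ other than
$1$ lies below $\alpha$. If the frame is flat, then $\alpha=1$.
\end{lem}
\begin{proof}
Let $A$ be as above. Call a $k$-ary operation on $A$ \textbf{admissible} if for
each $\bar u\in F^k$ there are $u\in F$ and a finite set $P$ of polynomials of
$\B$ with the following property. The operation maps
$A_{u_0}\times\dots\times A_{u_{k-1}}$ into $A_u$, and on this product each
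coordinate $\xi\in H_u$ of its value is given by a formula
\[
  p\big(a_{i_0}(\xi_0),\dots,a_{i_{r-1}}(\xi_{r-1})\big),
\]
where $p\in P$, $i_j\in k$, and $\xi_j\in H_{u_{i_j}}$ depend only on $\bar u$
and $\xi$. Any such prescription preserves finiteness of range, and the
prescriptions for different $\bar u$ may be chosen independently. The operations
of $\var$ are admissible. Let $\A$ be the expansion by all admissible operations.

For $\theta\in\Con(\B)$, let $\theta^*$ relate $(u,a)$ and $(v,b)$ when $u=v$ and
$\langle a(\xi),b(\xi)\rangle\in\theta$ for all $\xi\in H_u$. This is a
congruence of $\A$. Let $\alpha=1^*$, so that the classes of $\alpha$ are the
fibers. Fix $w\in F$ with $H_w\neq\emptyset$, and let $\iota(b)$ be the element
of $A_w$ all of whose coordinates are $b$. Then $\iota^{-1}(\theta^*)=\theta$, so
$\theta\mapsto\theta^*$ is an order embedding. For each basic operation $f$ of
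$\B$ there is an admissible operation $\hat f$ with
\begin{equation} \label{eqn:lift}
  \hat f\big(\iota(b_0),\dots,\iota(b_{k-1})\big)
  =\iota\big(f(b_0,\dots,b_{k-1})\big).
\end{equation}

Let $\psi\leq\alpha$ be a congruence. By \eqref{eqn:lift},
$\theta=\iota^{-1}(\psi)$ is a congruence of $\B$. For each $\xi\in H_u$ the map
$(u,a)\mapsto\iota(a(\xi))$ on $A_u$ extends to an admissible operation, so
$\psi\leq\theta^*$. Conversely, suppose that $\theta^*$ relates distinct elements
$(u,a)$ and $(u,b)$. List the finitely many pairs $\langle a(\xi),b(\xi)\rangle$
as $\langle c_j,d_j\rangle$ for $j\in r$, and let $j(\xi)$ be the index of the
pair at $\xi$. Some admissible operation sends
$(\iota(y_0),\dots,\iota(y_{r-1}))$ to $(u,\xi\mapsto y_{j(\xi)})$ for all
$\bar y\in B^r$. Applying it to the $\psi$-pairs
$\langle\iota(c_j),\iota(d_j)\rangle$ shows that $\psi$ relates $(u,a)$ and
$(u,b)$. Hence $\psi=\theta^*$.

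Every unary operation that is constant on each fiber is admissible. So a
congruence relating elements of different fibers is equal to $1$.

It remains to compare commutators. Every cube in
$\M(\theta_0^*,\dots,\theta_{k-1}^*)$ takes its values in a single fiber $A_u$,
and its projection to each coordinate $\xi\in H_u$ belongs to
$\M(\theta_0,\dots,\theta_{k-1})$. Indeed, the generators have this property and
admissible operations preserve it. This proves the forward direction of
\[
  \Cent(\theta_0,\dots,\theta_{k-1};\delta)
  \iff
  \Cent(\theta_0^*,\dots,\theta_{k-1}^*;\delta^*).
\]
The reverse direction holds because $\iota$ maps
$\M(\theta_0,\dots,\theta_{k-1})$ into $\M(\theta_0^*,\dots,\theta_{k-1}^*)$, by
\eqref{eqn:lift}. Finally, $[\theta_0^*,\dots,\theta_{k-1}^*]$ lies below
$\alpha$ and so has the form $\delta^*$. The least solutions of the two
centrality conditions therefore correspond.
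\end{proof}

\subsection{Every Non-Taylor Variety Has a Frame}
Kearnes and Kiss \cite{kk} show that a non-Taylor variety has a member with a
nonzero strongly abelian congruence. Bodor, Gyenizse, Mar\'oti, and Z\'adori
\cite{bgmz} characterize these varieties by compatible disjoint unions of powers
of a reflexive triangle. The following lemma is in the spirit of both results,
and the use of disjoint unions of powers comes from the second.

\begin{lem} \label{lem:nontaylor}
If $\var$ is not Taylor, then $\var$ has a frame.
\end{lem}
\begin{proof}
Let $\m T$ be the $\var$-free algebra on $x_0,x_1,\dots$, and let $\m F$ be the
$\var$-free algebra on $x$. For $u\in F$, let $T_u$ be the set of $t\in T$ with
$t(x,\dots,x)=u$. For $\phi:\omega\to\omega$, let $t^\phi$ be the result of
substituting $x_{\phi(i)}$ for each $x_i$ in $t$. Define
\[
  H_u=\big\{\xi:T_u\to\omega \;:\; \xi(t^\phi)=\phi(\xi(t))
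  \text{ for all $t$ and $\phi$}\big\}.
\]
The set $T_x$ consists of the idempotent terms, so a clone homomorphism to the
projections provides an element of $H_x$. Note that $x_{\xi(t)}$ occurs in every
term representing $t$, since otherwise some $\phi$ would fix $t$ and move
$\xi(t)$.

Let $f$ be a $k$-ary term, $\bar u\in F^k$, and $\xi\in H_{f(\bar u)}$. We claim
that there is a unique pair $(i,\xi')$ with $\xi'\in H_{u_i}$ such that
\begin{equation} \label{eqn:source}
  \xi\big(f(t_0,\dots,t_{k-1})\big)=\xi'(t_i)
  \qquad\text{whenever } t_j\in T_{u_j}\text{ for all }j\in k.
\end{equation}
Taking $t_j=u_j(x_j)$ shows that we must have
\[
  i=\xi\big(f(u_0(x_0),\dots,u_{k-1}(x_{k-1}))\big)\in k,
\]
and then \eqref{eqn:source} determines $\xi'$. For existence, define $i$ in this
way and take any $t_j\in T_{u_j}$. Obtain $t_j'$ from $t_j$ by renaming each
$x_\ell$ as $x_{k\ell+j}$, and let $s=f(t_0',\dots,t_{k-1}')$. Reducing indices
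modulo $k$ shows that $\xi(s)=k\ell+i$ for some $\ell$. Now apply two
substitutions to $s$. The first sends each index $r$ to $\lfloor r/k\rfloor$. The
second does so when $r\equiv i\pmod k$, and sends the other indices to $0$. We
obtain
\[
  \xi\big(f(t_0,\dots,t_{k-1})\big)=\ell
  =\xi\big(f(u_0(x_0),\dots,t_i,\dots,u_{k-1}(x_0))\big).
\]
The left side therefore depends only on $t_i$, and we call it $\xi'(t_i)$.
Applying one $\phi$ to all of the $t_j$ shows that $\xi'\in H_{u_i}$. This proves
the claim.

Set $\src(f,\bar u,\xi)=(i,\xi')$. Conditions (1) and (2) of Definition
\ref{def:frame} are immediate. Condition (3) follows from two applications of
\eqref{eqn:source} and uniqueness.
\end{proof}

We can now prove our main theorem.

\begin{thm} \label{thm:congruences}
Let $\var$ be a variety and $n\geq 2$. The following are equivalent.
\begin{enumerate}
  \item $\var$ is not Taylor.
  \item For every algebra $\B$ there are an algebra $\A$ lying in $[\var]$ and an
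  isomorphism from $\Con(\B)$ onto a lower interval of $\Con(\A)$ that preserves
  the commutators of all arities.
  \item Some subdirectly irreducible algebra lying in $[\var]$ has a monolith
  $\mu$ with $\gamma_n(\mu)=\mu$ and $\gamma_{n+1}(\mu)=0$.
  \item Some algebra lying in $[\var]$ has a supernilpotent congruence that is
  not nilpotent.
\end{enumerate}
\end{thm}
\begin{proof}
Lemmas \ref{lem:nontaylor} and \ref{lem:transfer} show that (1) implies (2). When
they are applied to the simple algebra $\B_n$, the congruence $\alpha$ is the
monolith of $\A$, so (1) also implies (3) by Theorem \ref{thm:Bn}. Both (3) and
the case $\B=\B_n$ of (2) imply (4). Theorem \ref{thm:moorhead} shows that (4)
implies (1).
\end{proof}

By (2), any identity or inequality in lattice operations and higher commutators
that holds throughout a single non-Taylor type holds in all algebras.

\begin{rk}
Five new operations are enough to obtain a congruence $\beta\neq 0$ with
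$\gamma_n(\beta)=\beta$ and $\gamma_{n+1}(\beta)=0$. Take $\B=\B_n$, keep only
the operations of $\var$ and the operations $\hat f$ of \eqref{eqn:lift}, and let
$\beta\leq\alpha$ be generated by $\iota(B_n)^2$. Discarding operations preserves
supernilpotence. The congruence $\delta=\iota^{-1}(\gamma_n(\beta))$ of $\B_n$
satisfies the $n$-ary condition $\Cent(1,\dots,1;\delta)$. Hence $\delta=1$ and
$\gamma_n(\beta)=\beta$.
\end{rk}

\section{Varieties with a Strongly Abelian Member} \label{sec:strong}
To make a whole algebra supernilpotent with Lemma \ref{lem:transfer} we need a
flat frame. We will find flat frames by means of the following criterion.

\begin{lem} \label{lem:criterion}
Let $\m C\in\var$, and let $H$ be a nonempty family of nonempty proper subsets of
$C$. Suppose that for each $\xi\in H$ and each $k$-ary term $f$, the set
$f^{-1}(\xi)$ is either empty or equal to $\{\bar c\in C^k:c_i\in\xi'\}$ for some
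$i\in k$ and $\xi'\in H$. Then $\var$ has a flat frame.
\end{lem}
\begin{proof}
Let the source be $\bot$ in the first case and $(i,\xi')$ in the second. The pair
is unique because $\xi'$ is nonempty and proper. The conditions of Definition
\ref{def:frame} follow by computing preimages.
\end{proof}

\subsection{Strongly Abelian Algebras Give Flat Frames}
Call an equivalence relation $\theta$ on an algebra $\m S$ \textbf{rectangular}
if for every polynomial $p$ and all tuples $\bar c,\bar d$ with
$p(\bar c)\mathrel\theta p(\bar d)$, we have
\[
  p(e_0,\dots,c_i,\dots,e_{k-1})\mathrel\theta p(e_0,\dots,d_i,\dots,e_{k-1})
  \qquad\text{for all $i$ and $\bar e$}.
\]
We do not require $\theta$ to be a congruence. The algebra is \textbf{strongly
abelian} if equality is rectangular (see \cite{hm}). The preimage of a
rectangular relation under a $k$-ary polynomial is a product
$\theta_0\times\dots\times\theta_{k-1}$ of equivalence relations on $S$. Each
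$\theta_i$ is the preimage of $\theta$ under a unary polynomial, and so is again
rectangular.

For finite algebras, the next lemma is related to the description of minimal
locally finite varieties of type $\mathbf 1$ as matrix powers of sets or pointed
sets \cite{kkv}.

\begin{lem} \label{lem:flat}
A variety $\var$ has a flat frame if and only if it has a nontrivial strongly
abelian member.
\end{lem}
\begin{proof}
Given a flat frame, form the algebra described after Definition \ref{def:frame}
with $|B|=2$. Two tuples have the same image under a term exactly when they agree
at all of its sources other than $\bot$. So this nontrivial algebra is strongly
abelian.

Conversely, let $\m S\in\var$ be strongly abelian and fix $a\neq b$ in $S$. The
union of a chain of rectangular relations is rectangular. So there is a
rectangular $\theta$ that is maximal subject to
$\langle a,b\rangle\notin\theta$. Let $\m C\leq\m S^S$ be the algebra of unary
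polynomials. For $g\in C$ put
\[
  \xi_g=\{\sigma\in C: g(\sigma(x))\mathrel\theta x\text{ for all }x\in S\},
\]
and let $H$ consist of the nonempty $\xi_g$. None of them contains a constant
map, and $\xi_{\mathrm{id}}\in H$. We verify the hypothesis of Lemma
\ref{lem:criterion}.

Suppose that $f(\sigma_0,\dots,\sigma_{k-1})\in\xi_g$. Put $p=g\circ f$ and
$d(\bar x)=p(\sigma_0(x_0),\dots,\sigma_{k-1}(x_{k-1}))$, so that
$d(x,\dots,x)\mathrel\theta x$ for all $x$. If
$\theta_0\times\dots\times\theta_{k-1}$ is the preimage of $\theta$ under $d$,
then $\theta=\bigcap_j\theta_j$. Some $\theta_i$ omits $\langle a,b\rangle$, and
$\theta_i=\theta$ by maximality. For any $\bar x$, the element $z=d(\bar x)$
satisfies $d(\bar x)\mathrel\theta d(z,\dots,z)$, whence
$x_i\mathrel{\theta_i}z$. That is, $d(\bar x)\mathrel\theta x_i$.

Let $\rho_0\times\dots\times\rho_{k-1}$ be the preimage of $\theta$ under $p$.
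For any $\bar y$ we have
$p(\bar y)\mathrel\theta d(a,\dots,p(\bar y),\dots,a)$, with $p(\bar y)$ in
position $i$. So $y_j\mathrel{\rho_j}\sigma_j(a)$ for $j\neq i$, and these
$\rho_j$ are total. Hence $p(\bar y)\mathrel\theta g'(y_i)$, where
$g'(y)=p(a,\dots,y,\dots,a)$. It follows that
$f^{-1}(\xi_g)=\{\bar\tau\in C^k:\tau_i\in\xi_{g'}\}$, and $\xi_{g'}$ contains
$\sigma_i$.
\end{proof}

\subsection{Finite Supernilpotent Algebras Give Flat Frames}
Kearnes, Kiss, and Szendrei \cite{kksmin} prove that an abelian variety that is
not affine has a nontrivial strongly abelian member. We need an analogue for
supernilpotence, for which we use the following facts from Hobby and McKenzie
\cite{hm}. Let $\alpha\prec\beta$ be a prime quotient of type $\mathbf 1$ in a
finite algebra $\B$, and let $U$ be an $\langle\alpha,\beta\rangle$-minimal set.
\begin{enumerate}
  \item[(T1)] $U=e(B)$ for a unary polynomial $e$ with $e\circ e=e$, and there
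  are $a,b\in U$ with $\langle a,b\rangle\in\beta\setminus\alpha$. A unary
  polynomial $g$ with range in $U$ permutes $U$ if and only if
  $\langle g(a),g(b)\rangle\notin\alpha$.
  \item[(T2)] No binary polynomial restricts to a quasigroup operation on $U$.
\end{enumerate}
The first follows from \cite[Theorem 2.8]{hm} and the minimality of $U$. For the
second, a finite quasigroup has a Mal'cev term \cite[Lemma 4.6]{hm}. This would
induce a Mal'cev operation on a trace modulo $\alpha$, where all polynomials are
essentially unary.

\begin{lem} \label{lem:finite}
If $\var$ contains a finite supernilpotent algebra $\B$ with a prime quotient of
type $\mathbf 1$, then $\var$ has a flat frame.
\end{lem}
\begin{proof}
We use the notation above, and begin with an observation of Kearnes and Szendrei
\cite{ks}. Let $p(x,\bar y)$ be a polynomial with range in $U$. If $p(x,\bar d)$
permutes $U$ for one tuple $\bar d$, then $p(x,\bar c)$ permutes $U$ for every
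tuple $\bar c$. To see this, iterate $p$ in the variable $x$ until $p(x,\bar d)$
is the identity on $U$. If $p(x,\bar c)$ identified two elements of $U$, there
would be a fork from this pair to itself, contrary to Lemma \ref{lem:forks}.

Let $\m C\leq\B^B$ be the algebra of unary polynomials. For $g\in C$ with range
in $U$ put
\[
  \xi_g=\{\sigma\in C: g\circ\sigma\text{ permutes }U\},
\]
and let $H$ consist of the nonempty $\xi_g$. None of them contains a constant
map, and $\xi_e\in H$. Given $\xi_g$ and a $k$-ary term $f$, put $p=g\circ f$ and
$g_i(y)=p(a,\dots,y,\dots,a)$, with $y$ in position $i$. By the observation, for
any choice of $\bar c$,
\begin{equation} \label{eqn:twin}
  \sigma\in\xi_{g_i}
  \iff
  p(c_0,\dots,\sigma(x),\dots,c_{k-1})\text{ permutes }U.
\end{equation}
At most one $\xi_{g_i}$ is nonempty. Indeed, if $\sigma\in\xi_{g_i}$ and
$\tau\in\xi_{g_j}$ with $i\neq j$, then
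$p(a,\dots,\sigma(x),\dots,\tau(y),\dots,a)$ contradicts (T2).

Now take $\bar\sigma\in C^k$, and pass from
$p(\sigma_0(a),\dots,\sigma_{k-1}(a))$ to $p(\sigma_0(b),\dots,\sigma_{k-1}(b))$
by changing one argument at a time. By (T1) and \eqref{eqn:twin}, step $i$
changes the $\alpha$-class if and only if $\sigma_i\in\xi_{g_i}$, and at most one
step does so. By (T1) again, $f(\bar\sigma)\in\xi_g$ if and only if
$\sigma_i\in\xi_{g_i}$ for some $i$. So Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{thm} \label{thm:algebras}
Let $\var$ be a variety and $n\geq 2$. Each of the following implies the next.
\begin{enumerate}
  \item $\var$ has a nontrivial strongly abelian member.
  \item For every algebra $\B$ there are an algebra $\A$ lying in $[\var]$ and an
  isomorphism $\Con(\B)\cong\Con(\A)$ that preserves the commutators of all
  arities.
  \item Some simple algebra lying in $[\var]$ satisfies $\gamma_n(1)=1$ and
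  $\gamma_{n+1}(1)=0$.
  \item Some algebra lying in $[\var]$ is supernilpotent but not nilpotent.
\end{enumerate}
All four are equivalent if $\var$ is idempotent, or if its free algebra on two
generators is finite.
\end{thm}
\begin{proof}
The implications follow from Lemmas \ref{lem:flat} and \ref{lem:transfer} and
Theorem \ref{thm:Bn}. Suppose that $\A$ witnesses (4), and let $\A_0\in\var$ be a
term reduct of $\A$. Then $\A_0$ is supernilpotent, and by Theorem
\ref{thm:moorhead} it has no Taylor term. In particular, $\var$ is not Taylor. If
$\var$ is idempotent, it therefore contains a two-element algebra whose
operations are projections, and this algebra is strongly abelian.

In the other case, the free algebra $\A_1$ on two generators in the variety
generated by $\A_0$ is finite. It embeds in a power of $\A_0$, so it is
supernilpotent. It has no Taylor term, because Taylor identities use two
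variables. By \cite[Theorem 9.6]{hm}, the variety generated by $\A_1$ has a
finite member with a prime quotient of type $\mathbf 1$. A finite free algebra of
that variety which maps onto this member has such a quotient as well
\cite[Corollary 5.3]{hm}. This free algebra embeds in a power of $\A_1$, so it is
supernilpotent. Lemmas \ref{lem:finite} and \ref{lem:flat} now give (1).
\end{proof}

In particular, the question of \cite{mm} has a positive answer for every
idempotent variety.

\section{Algebras with a Unit} \label{sec:unit}
Following Kearnes, Kiss, and Szendrei \cite{kksgrowth}, we call a $k$-ary
polynomial $p$ of $\A$ a \textbf{pointed cube polynomial} if for each $i\in k$ it
satisfies an identity $p(z_0,\dots,z_{k-1})\approx x$ in which every $z_j$ is
either $x$ or an element of $A$, and $z_i$ is an element of $A$. A binary
polynomial with a two-sided unit is an example. In this section we show that such
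a polynomial forces a supernilpotent algebra to be nilpotent. We first use
supernilpotence to produce identities that resemble Taylor identities, and then
use these to construct a central series.

\subsection{Free Monoids are Not Supernilpotent}
\begin{lem} \label{lem:words}
Let $\m W$ be the free monoid on $\{x,y\}$. For every $k\geq 1$ there are distinct
words $u,v$ of equal length and a cube $h\in\M_k(\m W)$ such that $h(\one)=v$ and
$h(\epsilon)=u$ for all $\epsilon\in 2^k\setminus\{\one\}$.
\end{lem}
\begin{proof}
For $k=1$ take $u=x$ and $v=y$. Suppose that $u,v,h$ have been found for $k$.
Define cubes $g_0,\dots,g_k\in\M_{k+1}(\m W)$ by
\[
  g_j(\epsilon)=h(\epsilon_0,\dots,\epsilon_{j-1},1-\epsilon_j,1,\dots,1)
  \quad (j\in k),
  \qquad
  g_k(\epsilon)=h(\epsilon_0,\dots,\epsilon_{k-1}).
\]
At each vertex exactly one $g_j$ has value $v$, and the others have value $u$.
Its index is the least $j\in k$ with $\epsilon_j=0$, or $k$ if there is no such
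$j$. Let
\[
  h'(\epsilon)=
  \Bigg(\prod_{j=0}^{k-1}u^{(k-j)(1-\epsilon_j)}\,g_j(\epsilon)\Bigg)\,
  u^{\epsilon_k}\,g_k(\epsilon)\,u^{1-\epsilon_k}\,
  \prod_{j=0}^{k-1}u^{(k-j)\epsilon_j},
\]
with the factors written in order of increasing $j$. Each displayed power of $u$
is a generator, so $h'\in\M_{k+1}(\m W)$.

Put $N=k(k+1)/2$. Every $h'(\epsilon)$ is a product of one $v$ and $N+k+1$ copies
of $u$. If the $v$ comes from $g_j$ with $j\in k$, then it is preceded by
$j+(k-j)=k$ copies of $u$. If it comes from $g_k$, then it is preceded by
$k+\epsilon_k$ copies. Therefore
\[
  h'(\epsilon)=u^kvu^{N+1}\quad(\epsilon\neq\one)
  \qquad\text{and}\qquad
  h'(\one)=u^{k+1}vu^{N}.
\]
These two words are distinct and of equal length, since $u$ and $v$ are.
\end{proof}

\begin{lem} \label{lem:separate}
Let $\A$ be a supernilpotent algebra with a pointed cube polynomial, and let
$a\neq b$ in $A$. There is a polynomial $s$ such that
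\begin{enumerate}
  \item $\A$ satisfies $s(x,\bar x)\approx s(y,\bar y)$ for some tuples
  $\bar x,\bar y$ over $\{x,y\}$, and
  \item $s(a,\bar c)\neq s(b,\bar c)$ for every tuple $\bar c$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:forks}, following forks for as long as possible produces a
unary polynomial $g$ such that $g(a)\neq g(b)$ and no fork starts at
$\langle g(a),g(b)\rangle$. If $s$ works for this pair, then composing each of
its arguments with $g$ gives a polynomial that works for $\langle a,b\rangle$. We
may therefore assume that no fork starts at $\langle a,b\rangle$. This means that
whether an argument of a polynomial separates $a$ from $b$ does not depend on the
values of the other arguments.

Some argument $i$ of the pointed cube polynomial $p$ separates $a$ from $b$,
since otherwise any one of its identities would give $a=b$. In the identity for
$i$, replace the element $e\in A$ at position $i$ by a new variable $y$. The left
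side becomes a binary polynomial $x\cdot y$ with
\[
  c\cdot e=c
  \qquad\text{and}\qquad
  c\cdot a\neq c\cdot b
  \qquad\text{for all }c\in A.
\]
For a word $w=w_0\cdots w_{\ell-1}$ over $A$, put
$\Phi(w)=(\cdots((e\cdot w_0)\cdot w_1)\cdots)\cdot w_{\ell-1}$. Inserting the
letter $e$ into a word does not change its value.

Let $\A$ be $(n)$-step supernilpotent, and take $u,v,h$ from Lemma
\ref{lem:words} with $k=n+1$. Substitute any elements of $A$ for the letters $x$
and $y$. The cube $h$ is a product of generators, and we may pad the two values
of each generator with the letter $e$ until they have equal length. This shows
that $\Phi\circ h\in\M_{n+1}(\A)$. Its support lines are constant, so
$\Phi(u)=\Phi(v)$.

Let $s$ be the restriction of $\Phi$ to words of length $|u|$. This polynomial
satisfies the identity $s(u)\approx s(v)$. Each of its arguments separates $a$
from $b$, because $s(e,\dots,y,\dots,e)=e\cdot y$. Move an argument at which $u$
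and $v$ differ to the front, and exchange $x$ and $y$ if necessary.
\end{proof}

\subsection{Supernilpotent Algebras with a Unit are Nilpotent}
Recall that the \textbf{center} of $\A$ is the set $\zeta$ of pairs
$\langle z,z'\rangle$ such that
\[
  t(z,\bar c)=t(z,\bar d)\iff t(z',\bar c)=t(z',\bar d)
\]
for all polynomials $t$ and tuples $\bar c,\bar d$. It is a congruence
\cite[Section II.13]{bs}, and changing one entry of a tuple at a time shows that
$\Cent(\zeta,1;0)$ holds. The idea of combining matrices by means of an identity
as in Lemma \ref{lem:separate}(1) goes back to Kearnes and Szendrei \cite{ks98},
and is used in higher dimensions in \cite{moorhead}.

\begin{lem} \label{lem:center}
Let $n\geq 2$, and let $\A$ be an $(n)$-step supernilpotent algebra with a
pointed cube polynomial. Then $\Cent(1,\zeta;0)$ holds and $\A/\zeta$ is
$(n-1)$-step supernilpotent.
\end{lem}
\begin{proof}
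Suppose that $\Cent(1,\zeta;0)$ fails. There are then a polynomial $t$, tuples
$\bar p,\bar q$, and $\zeta$-related tuples $\bar c,\bar d$ with
\[
  w=t(\bar p,\bar c)=t(\bar p,\bar d)
  \qquad\text{and}\qquad
  a=t(\bar q,\bar c)\neq t(\bar q,\bar d)=b.
\]
Take $s$ from Lemma \ref{lem:separate}. Its identity, evaluated at $x=w$ and
$y=a$, has the form
\[
  s\big(t(\bar p,\bar c),\bar e\big)=s\big(t(\bar q,\bar c),\bar e'\big).
\]
By $\Cent(\zeta,1;0)$ the equation remains true when the two displayed
occurrences of $\bar c$ are replaced by $\bar d$. The left side does not change,
so $s(a,\bar e')=s(b,\bar e')$. This is a contradiction.

For the second statement, note that every cube in $\M_n(\A/\zeta)$ is the image
of a cube in $\M_n(\A)$. Suppose that $h\in\M_n(\A)$ has its support lines in
$\zeta$, but that its pivot line $\langle p,q\rangle$ is not in $\zeta$. After
reversing the last coordinate of $h$ if necessary, there are $t,\bar c,\bar d$
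with
\[
  w=t(p,\bar c)=t(p,\bar d)
  \qquad\text{and}\qquad
  a=t(q,\bar c)\neq t(q,\bar d)=b.
\]
Take $s$ from Lemma \ref{lem:separate}, let $\ell$ be its arity, and define
\[
  r(z,z',\bar v_0,\dots,\bar v_{\ell-1})
  =s\big(t(z,\bar v_0),t(z',\bar v_1),\dots,t(z',\bar v_{\ell-1})\big).
\]
Obtain $\bar e_0$ from $(x,\bar x)$ and $\bar e_1$ from $(y,\bar y)$ by writing
$\bar c$ for each $x$ and $\bar d$ for each $y$. The identity for $s$ gives
$r(z,z',\bar e_0)=r(z,z',\bar e_1)$ whenever $z=z'$. By the definition of the
center, the same equation holds whenever $\langle z,z'\rangle\in\zeta$. It
follows that the cube
\[
  (\epsilon,\eta,\kappa)\longmapsto
  r\big(h(\epsilon,\eta),h(\epsilon,0),\bar e_\kappa\big),
\]
which belongs to $\M_{n+1}(\A)$, has constant support lines. Its pivot line is
\[
  \big\langle s(a,w,\dots,w),\,s(b,w,\dots,w)\big\rangle,
\]
which is not constant. This contradicts supernilpotence.
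\end{proof}

\begin{thm} \label{thm:unit}
An $(n)$-step supernilpotent algebra with a pointed cube polynomial is $(n)$-step
left and right nilpotent. In particular, the variety of monoids is not Taylor,
but every supernilpotent algebra lying in its interpretability type is nilpotent.
\end{thm}
\begin{proof}
We show by induction on $n$ that there are congruences
$0=\zeta_0\leq\dots\leq\zeta_n=1$ such that $\Cent(1,\zeta_{i+1};\zeta_i)$ and
$\Cent(\zeta_{i+1},1;\zeta_i)$ hold for all $i\in n$. For $n=1$ this is the
hypothesis. For $n\geq 2$, let $\zeta_1=\zeta$. The quotient $\A/\zeta$ has a
pointed cube polynomial, so by Lemma \ref{lem:center} the inductive hypothesis
applies to it. The preimages of its chain give the remaining congruences. Left
and right nilpotence now follow from the monotonicity of the commutator.

The only idempotent monoid terms are the variables, so the variety of monoids is
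not Taylor. Every algebra lying in its type has a binary term operation with a
unit.
\end{proof}

For monoids with no further operations, the case $n=2$ is due to Mayr
\cite{mayr}. Theorems \ref{thm:congruences} and \ref{thm:unit} together show that
an expansion of a monoid can have a supernilpotent congruence that is not
solvable, but that this congruence is never $1$.

\section{Concluding Remarks}
Theorem \ref{thm:congruences} classifies the types in which all supernilpotent
congruences are nilpotent. For supernilpotent algebras our classification is not
complete, and we ask: if $\var$ has no nontrivial strongly abelian member, must
every supernilpotent algebra lying in $[\var]$ be nilpotent? Theorems
\ref{thm:moorhead}, \ref{thm:algebras}, and \ref{thm:unit} give a positive answer
when $\var$ is Taylor, is idempotent, is locally finite, or has a binary term
with a unit. We have not been able to decide the case of the variety defined by
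\[
  x\oplus y\approx y\oplus x
  \qquad\text{and}\qquad
  t(x,x\oplus x)\approx x\approx t(x\oplus x,x).
\]

\end{document}
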